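\documentclass[pra,twocolumn,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Sharp bounds on variational energies and breathing frequencies of
dipolar condensates in reduced dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove error bounds, uniform in the atom number, for the Gaussian
variational solution of the dipolar Gross-Pitaevskii (GP) equation. If the
scattering length $a$ is at least the dipolar length $a_{dd}$, the Gaussian
energy is too high by less than $8.25\%$ in the cigar, disk and full
three-dimensional models. The exact constant is optimal for the first and
the last of these. The same Gaussian formulas with renormalized couplings
give a lower bound that is asymptotically exact for large condensates. For
every bright soliton of the cigar model, the exact binding energy is at
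most $\pi/3$ times the Gaussian one, and this is also optimal. The breathing
frequency of the cigar is at least $\sqrt3$ times the trap frequency for
every $a$, and less than $\sqrt5$ times it for $a\ge a_{dd}$. In the disk,
the sign of $a_{dd}$ fixes the direction of the shift from twice the trap
frequency.
\end{abstract}

\maketitle

\section{Introduction}

A dipolar Bose-Einstein condensate (BEC) is described in mean-field theory
by a nonlocal Gross-Pitaevskii (GP) equation \cite{lahaye}. A tight trap
reduces this three-dimensional (3D) equation to a one-dimensional (1D)
equation for a cigar \cite{SS} or a two-dimensional (2D) equation for a
disk \cite{PS}. No general closed-form solution is known in any of these
cases, and the Gaussian ansatz \cite{var} is the usual substitute.
Muruganandam and Adhikari \cite{MA} worked it out for the two reduced
equations. They found good agreement with numerical sizes, chemical
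potentials and breathing oscillations of Cr and Dy condensates, and they
read off the condition $a<a_{dd}$ for a 1D bright soliton.

Other work has refined the reduced models \cite{cai,knight,blakie} and
enlarged the trial space \cite{kreibich}, with accuracy judged by numerical
comparison. The Thomas-Fermi limit of the 3D problem is solved exactly
\cite{eberlein}, and there are theorems on existence and uniqueness of
ground states of the reduced equations \cite{bao}. Breathing frequencies
are commonly estimated from sum rules \cite{MS,depalo,zhang}. However,
trial functions bound the energy only from above, and sum rules do the same
for the frequency. We know of no explicit bound on the error of the dipolar
Gaussian approximation that holds at all couplings, and of no
coupling-independent lower bound on the breathing frequency of these
equations.

Here we supply both. For the energy we combine classical sharp inequalities
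\cite{terrell,nagy,CL} with a decomposition into one-dimensional
projections, a device used for anisotropic interactions by Carrillo and Shu
\cite{CS}. For the frequency we use a deformation of the density introduced
by Delgadino, Yan and Yao \cite{DYY} for aggregation-diffusion equations
(see also \cite{DV}), and we compare the resulting energy cost with the
inertia of the flow. All results are analytical. The proofs are in the
Appendices.

\section{Analytical formulation}

\subsection{3D GP equation}

We use the oscillator units of Ref.~\cite{MA}. The dipoles point along $z$,
the trap frequencies are $\Omega_\rho$ and $\Omega_z$, and the density
$n=|\phi|^2$ of the $N$ atoms has unit integral. The energy per particle is
${\cal E}[n]=T+V+I$, where
\begin{align}
T&=\frac12\int|\nabla\sqrt n|^2,\quad
V=\frac12\int(\Omega_\rho^2\rho^2+\Omega_z^2z^2)\,n,\notag\\
I&=2\pi N\!\int\!\frac{d^3k}{(2\pi)^3}
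\Big[a-a_{dd}+3a_{dd}\frac{k_z^2}{k^2}\Big]|\tilde n|^2 .\label{I3}
\end{align}
A tilde denotes the Fourier transform. We write $I=I_0+I_1$, where $I_0$
contains $a-a_{dd}$ and $I_1$ contains $3a_{dd}$.

A subscript $G$ denotes evaluation on the Gaussian
$G\propto\exp(-\rho^2/w_\rho^2-z^2/w_z^2)$. Thus \cite{var,MA}
\begin{align}
T_G&=\frac1{2w_\rho^2}+\frac1{4w_z^2},\quad
V_G=\frac{\Omega_\rho^2w_\rho^2}2+\frac{\Omega_z^2w_z^2}4,\notag\\
I_{0G}&=\frac{N(a-a_{dd})}{\sqrt{2\pi}\,w_\rho^2w_z},\quad
I_{1G}=\frac{Na_{dd}[1-f(\kappa)]}{\sqrt{2\pi}\,w_\rho^2w_z},\label{gauss}
\end{align}
with $\kappa=w_\rho/w_z$ and
\[
f(\kappa)=\frac{1+2\kappa^2}{1-\kappa^2}
-\frac{3\kappa^2\,{\rm artanh}\sqrt{1-\kappa^2}}{(1-\kappa^2)^{3/2}} .
\]
In each dimension $d=1,2,3$, the exact energy $E$ is the infimum of
${\cal E}$ over all densities. The variational energy $E_G$ is its infimum
over Gaussians.

\subsection{1D reduction}

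In the cigar the radial profile is frozen, with
$w_\rho=d_\rho\equiv\Omega_\rho^{-1/2}$, and its constant oscillator energy
is dropped. Both reduced models then have the form
\begin{align}
{\cal E}[n]={}&\frac12\int\big(|\nabla\sqrt n|^2+\Omega^2r^2n\big)
+\frac12\int\frac{d^dk}{(2\pi)^d}W|\tilde n|^2,\notag\\
W(k)={}&g\,[a-a_{dd}+3a_{dd}S_d(\xi)],\label{red}
\end{align}
where $r=|{\bf x}|$ and ${\bf x}\in\mathbb R^d$. For $d=1$ we have
$\Omega=\Omega_z$, $w=w_z$, $g=2N/d_\rho^2$, $\xi=kd_\rho/\sqrt2$, and
\begin{equation}\label{S1}
S_1=\int_0^\infty\frac{\xi^2e^{-y}\,dy}{y+\xi^2}
=\int_0^\infty\frac{1-e^{-t\xi^2}}{(1+t)^2}\,dt .
\end{equation}

\subsection{2D reduction}

In the disk we freeze $w_z=d_z\equiv\Omega_z^{-1/2}$. Then
Eq.~(\ref{red}) holds with $\Omega=\Omega_\rho$, $w=w_\rho$,
$g=\sqrt{8\pi}N/d_z$, $\xi=kd_z/\sqrt2$, and
\begin{align}
S_2&=\int_0^\infty\sqrt{\frac y\pi}\,\frac{e^{-y}\,dy}{y+\xi^2}
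=\int_0^\infty\frac{e^{-t\xi^2}dt}{2(1+t)^{3/2}}\notag\\
&=\int_0^\infty2t\,e^{-t^2-2\xi t}\,dt
=1-\sqrt\pi\,\xi e^{\xi^2}{\rm erfc}\,\xi .\label{S2}
\end{align}
We also allow $a_{dd}<0$ in the disk. This is the case of dipoles inverted
by a rotating field \cite{PS}.

The first integrals in Eqs.~(\ref{S1}) and (\ref{S2}) show that $S_1$ and
$1-S_2$ are averages of $u=k^2/(k^2+m^2)$ with respect to a probability
measure $\nu$ on $m>0$. Hence
\begin{equation}\label{yuk}
W=A-B\int\frac{m^2\,d\nu(m)}{k^2+m^2},
\end{equation}
where $A$ is a real constant, $B=3ga_{dd}$ for $d=1$, and $B=-3ga_{dd}$ for
$d=2$.

\subsection{Breathing oscillation}

Let $\phi=\sqrt n>0$ be a radial stationary state of Eq.~(\ref{red}), with
$\Omega>0$ and chemical potential $\mu$. For $d=1$, radial means even. By
standard elliptic estimates $\phi$ is smooth and rapidly decaying. Let $W$
act as a Fourier multiplier, and put
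\[
L_-=-\tfrac12\nabla^2+\tfrac12\Omega^2r^2+(Wn)-\mu,\quad
L_+=L_-+2\phi W\phi .
\]
The squared Bogoliubov frequencies are the eigenvalues of $L_-L_+$. The
breathing frequency $\omega_B$ is the lowest radial one, apart from the
phase mode:
\begin{equation}\label{wB}
\omega_B^2=\inf_{\psi\perp\phi,\ \psi\ {\rm radial}}
\frac{\langle\psi,L_+\psi\rangle}{\langle\psi,L_-^{-1}\psi\rangle}.
\end{equation}

\section{Analytical results}

We begin with trapped stationary states. Define
\[
c_1=\frac{6\sqrt\pi}{5^{3/2}}\approx0.9512,\quad c_2=\frac89,\quad
c_3=\frac{60\sqrt\pi}{7^{5/2}}\approx0.8203 .
\]
Let $E_-$ be the minimum over the widths of
\begin{equation}\label{Eminus}
T_G+V_G+c_dI_{0G}+c_d'I_{1G},
\end{equation}
where $c_1'=c_3'=c_3$ and $c_2'=c_2$.

\begin{theorem}\label{th1}
Let $a\ge a_{dd}\ge0$ and let the trap frequencies be positive, with
$\Omega_z\ge\Omega_\rho$ if $d=2$. For every $N$ and $d=1,2,3$,
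\begin{equation}\label{main}
E_-\le E\le E_G\le C_dE ,
\end{equation}
where $C_1=C_3=c_3^{-2/5}<1.0825$ and $C_2=(9/8)^{2/3}<1.0817$. The
constants $C_1$ and $C_3$ cannot be lowered. For fixed $a>a_{dd}$,
$E_-/E\to1$ as $N\to\infty$.

For $d=1$, the exact and variational root-mean-square (rms) lengths satisfy
\begin{equation}\label{size}
0.936<z_{\rm rms}/z_{{\rm rms},G}<1.1 .
\end{equation}
\end{theorem}

The lower bound takes no more work than the scheme of Ref.~\cite{MA}. For
$d=2,3$ one replaces $N$ by $c_dN$ in the width equations. For $d=1$ one
replaces $a-a_{dd}$ by $c_1(a-a_{dd})$ and $a_{dd}$ by $c_3a_{dd}$. Unlike
$E_G$, the result is exact in the Thomas-Fermi limit as well as in the
ideal gas. In the cigar, the worst case for $E_G$ is approached at
$a=a_{dd}$, where the long-wavelength coupling cancels.

The next result covers the cigar at every scattering length, including the
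soliton regime.

\begin{theorem}\label{th2}
Let $d=1$, $a_{dd}\ge0$, $a\in\mathbb R$ and $\Omega\ge0$. For every $N$,
\begin{equation}\label{alla}
\frac\pi3E_G(\gamma\Omega)\le E(\Omega)\le E_G(\Omega),\qquad
\gamma^2=\frac{972}{125\pi^2}.
\end{equation}
In particular, for $\Omega=0$ and $a<a_{dd}$ both energies are negative,
and
\begin{equation}\label{sol}
|E_G|\le|E|\le\frac\pi3\,|E_G| .
\end{equation}
The constant $\pi/3$ is optimal for every such $a$ and $a_{dd}$.
\end{theorem}

The ratio $\pi/3\approx1.047$ is the familiar one between the sech and
Gaussian energies of a contact soliton. Theorem~\ref{th2} shows that the
dipolar nonlocality never makes it worse, however narrow the soliton is.

We now turn to the oscillation. A ground state means a minimizer of
${\cal E}$. It always exists in the trapped cigar; conditions for the disk
are given in Ref.~\cite{bao}.

\begin{theorem}\label{th3}
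Let $\Omega>0$. The following hold for every $N$.

(i) For $d=1$, $a_{dd}\ge0$ and any real $a$, every ground state has
\[
\omega_B^2\ge3\Omega^2 .
\]
If $a\ge a_{dd}$, then also $\omega_B^2<5\Omega^2$. For fixed $a>a_{dd}$,
$\omega_B^2\to3\Omega^2$ as $N\to\infty$, so the lower bound is optimal.

(ii) For $d=2$, $a_{dd}\le0$ and any real $a$, every ground state has
$\omega_B^2\ge4\Omega^2$, with equality if $a_{dd}=0$. If $a\ge-2a_{dd}$,
then also $\omega_B^2<5\Omega^2$.

(iii) For $d=2$, $a_{dd}>0$ and any real $a$, every positive radial
stationary state has $\omega_B^2<4\Omega^2$.
\end{theorem}

The limiting values $\sqrt3\,\Omega$ \cite{MS} and $2\Omega$ \cite{PR} are
well known for contact interactions, and our upper bounds come from the
usual dilation sum rule. The main new statements are the lower bounds. They
apply to the whole radial spectrum, and they hold even when the interaction
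is attractive.

These bounds explain the frequencies reported in Ref.~\cite{MA} for
$\Omega=1$. For the Cr cigar that paper gives $1.75$ (variational) and
$1.76$ (numerical), both just above $\sqrt3\approx1.732$. For the Dy disk
it gives $1.93$ and $1.89$, both below $2$. Its 3D value for the cigar is
$1.63$. By Theorem~\ref{th3}(i), no choice of $N$, $a$ or $a_{dd}\ge0$
lets the 1D equation reproduce this value. The discrepancy therefore comes
from freezing the radial profile, and a better axial trial function cannot
remove it.

\section{Conclusion}

The accuracy of the Gaussian scheme, previously tested at selected
parameters, now has guarantees for all atom numbers. The energy error is
below $8.25\%$ for $a\ge a_{dd}$, and the exact binding energy of a 1D
soliton exceeds the Gaussian value by less than $4.8\%$. A renormalized
version of the scheme bounds the energy from below, and the breathing
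frequency obeys coupling-independent bounds.

Some questions remain. We have not shown that $C_2$, the constants in
Eq.~(\ref{size}), or the upper bound $5\Omega^2$ are optimal. For the disk
with $a_{dd}>0$ we have no lower bound on $\omega_B$, and no energy bound
when $a<a_{dd}$. We have not bounded the error of the chemical potential or
of the dimensional reduction itself.

\appendix

\section{Comparison with a Gaussian}

\begin{lemma}\label{lem}
Let $n$ be a normalized density, axially symmetric if $d>1$. Let $G$ be the
centered Gaussian with the same second moments.

(a) For $d=1,2$, $\int n^2\ge c_d\int G^2$.

(b) For $d=1$, $\int n'^2\ge c_3\int G'^2$.

(c) For $d=3$ and any bounded $U({\bf k})\ge0$ depending only on the
direction of ${\bf k}$, $\int U|\tilde n|^2\ge c_3\int U|\tilde G|^2$.
\end{lemma}

Parts (a) and (b) are classical \cite{terrell}. We include the short
proofs.

For (a), let $p=\max(Q,0)$, with $Q\propto R^2-r^2$, have the same norm and
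second moment as $n$. Then $\int p\,(n-p)\ge\int Q\,(n-p)=0$, so
$\int n^2\ge\int p^2$. Direct integration gives $\int p^2=c_d\int G^2$.

For (b), let $\sigma^2=\int z^2n$, $R^2=7\sigma^2$ and
\begin{equation}\label{biw}
p_*=\frac{15}{16R}\Big(1-\frac{z^2}{R^2}\Big)_+^2 .
\end{equation}
This density has second moment $\sigma^2$, and $p_*'$ is continuous. For
$|z|<R$, $p_*''$ equals $Q=15(3z^2-R^2)/(4R^5)$. For $|z|>R$, $p_*''=0$ and
$Q>0$. Since $\int Q\,(n-p_*)=0$,
\[
\int n'^2-\int p_*'^2\ge-2\int p_*''(n-p_*)=2\int_{|z|>R}Qn\ge0 .
\]
Finally, $\int p_*'^2=15/(7R^3)$ and $\int G'^2=1/(4\sqrt\pi\sigma^3)$,
whose ratio is $c_3$.

For (c), let $n_{\bf e}$ be the marginal of $n$ along the unit vector
${\bf e}$. Its Fourier transform is $\tilde n(k{\bf e})$. Polar coordinates
and Plancherel's theorem give
\begin{equation}\label{radon}
\int U|\tilde n|^2d^3k=\pi\int_{|{\bf e}|=1}U({\bf e})
\Big(\int n_{\bf e}'^2\Big)d{\bf e}.
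\end{equation}
The marginals of $n$ and $G$ have equal second moments, so (b) applies in
every direction. This proves the lemma. Equality holds in (c) for an
inverted parabola on an ellipsoid, because all its marginals have the form
(\ref{biw}).

We next derive two heat-flow bounds for $d=1$. Let $w^2=2\int z^2n$, and
set
\[
P(t)=\int\frac{dk}{2\pi}\,e^{-tk^2/2}|\tilde n|^2,\qquad
\chi(\tau)=1-\frac1{\sqrt{1+\tau}} .
\]
By Eq.~(\ref{S1}),
\begin{equation}\label{IP}
\frac{2I}g=(a-a_{dd})P(0)+3a_{dd}\int_0^\infty
\frac{P(0)-P(td_\rho^2)}{(1+t)^2}\,dt .
\end{equation}
For the Gaussian, $P(t)=[2\pi(w^2+t)]^{-1/2}$. In general
$P=\int n_t^2$ and $-2P'=\int n_t'^2$, where $n_t$ is the normalized
density with transform $e^{-tk^2/4}\tilde n$. Applying Lemma~\ref{lem}(b)
to $n_t$ and integrating in $t$ gives
\begin{equation}\label{heat1}
P(0)-P(t)\ge\frac{c_3\,\chi(t/w^2)}{\sqrt{2\pi}\,w}.
\end{equation}

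The sharp Nash inequality on the line \cite{nagy,CL} is
\[
\|h\|_2^6\le\frac{27}{16\pi^2}\|h'\|_2^2\|h\|_1^4 .
\]
Applied to $n_t$, it gives $(P^{-2})'\ge2\pi\eta$ with $\eta=8\pi/27$.
Define $v$ by $P(0)=1/(\sqrt{2\pi}\,v)$. Lemma~\ref{lem}(a) says that
$v\le w/c_1$. Therefore
\begin{align}
P(0)-P(t)&\ge\frac1{\sqrt{2\pi}}
\Big[\frac1v-\frac1{\sqrt{v^2+\eta t}}\Big]\label{heat2}\\
&\ge\frac{c_1\,\chi(bt/w^2)}{\sqrt{2\pi}\,w},\label{heat3}
\end{align}
where $b=\eta c_1^2=32\pi^2/375$. The last step holds because the bracket
decreases with $v$.

\section{Proof of Theorem \ref{th1}}

\emph{Lower bound.} For $a\ge a_{dd}\ge0$ the functional ${\cal E}$ is
convex in $n$. Averaging over rotations, we may take $n$ axially symmetric.
Choose $G$ as in Lemma~\ref{lem}. Then $V=V_G$, and $T\ge T_G$ by the
uncertainty principle.

For $d=3$, part (c) gives $I\ge c_3I_G$. For $d=1$, part (a) gives
$I_0\ge c_1I_{0G}$, and Eqs.~(\ref{IP}) and (\ref{heat1}) give
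$I_1\ge c_3I_{1G}$. For $d=2$, Eq.~(\ref{S2}) writes $I_1$ as a positive
superposition of squared $L^2$ norms of $n$ convolved with Gaussians.
Convolution preserves the equality of second moments, so part (a) gives
$I\ge c_2I_G$. Hence $E\ge E_-$. The bound $E\le E_G$ is the variational
principle.

\emph{Relative error.} Let $\ell=\sqrt{C_d}$, and let $\ell w$ denote the
free widths multiplied by $\ell$. We have $V_G(w)=\ell^{-2}V_G(\ell w)$ and
$T_G(w)\ge\ell^{-2}T_G(\ell w)$. Thus $E\ge\ell^{-2}E_G$ follows if we show
\begin{equation}\label{goal}
I\ge\ell^{-2}I_G(\ell w).
\end{equation}
For $d=3$ this is $I\ge c_3I_G(w)$, since $\ell^{-5}=c_3$.

For $d=2$ it suffices to prove Eq.~(\ref{goal}) with $I$ replaced by
$c_2I_G(w)$, at the minimizer $w$ of Eq.~(\ref{Eminus}). Here
\[
I_G=\frac g{4\pi d_z^2}\Big[\frac{a-a_{dd}}{\kappa^2}
+\int_0^\infty\frac{3a_{dd}\,dt}{2(1+t)^{3/2}(\kappa^2+t)}\Big].
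\]
This decreases with $w$, so the minimizer has
$w\ge\Omega_\rho^{-1/2}\ge d_z$, that is, $\kappa\ge1$. Since
$c_2=\ell^{-3}$, we need only show that $\kappa I_G$ is nonincreasing for
$\kappa\ge1$. This is clear for the first term. With $t=\kappa^2s$, the
derivative of the second is a nonnegative multiple of
\[
\int_0^\infty\frac{s-1}{(1+s)^{7/2}}
\Big(\frac{1+s}{1+\kappa^2s}\Big)^{3/2}ds .
\]
The last factor is nonincreasing in $s$, so replacing it by its value at
$s=1$ gives an upper bound. That bound is negative, because
$\int_0^\infty(s-1)(1+s)^{-7/2}ds=-2/15$.

For $d=1$, the contact part of Eq.~(\ref{goal}) follows from
$c_1>\ell^{-3}\approx0.888$. For the dipolar part we use
Eq.~(\ref{heat1}) when $\tau=t/w^2<1/4$, and Eq.~(\ref{heat3}) otherwise.
Put
\[
\Delta(\tau)=-\ell^{-3}\chi(\tau/\ell^2)+
\begin{cases}c_3\chi(\tau),&\tau<1/4,\\
c_1\chi(b\tau),&\tau\ge1/4.\end{cases}
\]
By Eq.~(\ref{IP}), it is enough to prove
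\begin{equation}\label{Delta}
\int_0^\infty\frac{\Delta(\tau)\,d\tau}{(\tau+\kappa^2)^2}\ge0
\quad\text{for all }\kappa>0 .
\end{equation}

Concavity of $\chi$ and $c_3=\ell^{-5}$ give $\Delta\le0$ for $\tau<1/4$.
With $y=\sqrt{1+\tau}$, the function $\tau\chi'/\chi=(y+1)/(2y^2)$ is
decreasing. Since $b<\ell^{-2}$, the ratio $\chi(b\tau)/\chi(\tau/\ell^2)$
is therefore increasing. Also $\Delta(\infty)=c_1-\ell^{-3}>0$. So $\Delta$
changes sign exactly once, from negative to positive. The weight
$\tau^2/(\tau+\kappa^2)^2$ is increasing, and hence Eq.~(\ref{Delta})
follows from $\int\Delta\,\tau^{-2}d\tau\ge0$. To evaluate this integral we
use
\[
\Psi(\tau)\equiv\int_\tau^\infty\frac{\chi(s)}{s^2}\,ds
=\frac12\ln\frac{y+1}{y-1}-\frac1{y+1}.
\]
The logarithmic divergences at $\tau=0$ cancel, leaving
\begin{align*}
\int_0^\infty\frac{\Delta}{\tau^2}\,d\tau
&=c_1b\,\Psi(b/4)-c_3[\Psi(1/4)+\ln\ell]\\
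&>0.8011\times1.0449\\
&\quad-0.8204\times(0.9716+0.0397)>0.007 .
\end{align*}
This completes the proof of Eq.~(\ref{main}).

\emph{Large $N$ and optimality.} Let $a>a_{dd}$, and minimize
Eq.~(\ref{Eminus}) with $T_G$ omitted. The minimum is at most $E_-$, and
the minimizing widths diverge as $N\to\infty$. Take as trial density a
fixed radial profile of finite kinetic energy, stretched to these widths.
Choose the profile close to the inverted parabola in $L^2$ and in second
moment.

Then $T/V\to0$. For $d=3$, Eq.~(\ref{radon}) shows that $I/I_G$ depends
only on the profile and is close to $c_3$. For $d=1,2$, dominated
convergence replaces $W$ by $W(0)>0$, so $I/I_G$ is close to $c_d$; for
$d=1$ we also have $I_1/I_0\to0$. Improving the profile gives
$E/E_-\to1$. For $d=3$, scaling now gives $E_G/E\to c_3^{-2/5}$.

For $d=1$, take $a=a_{dd}>0$. The optimal Gaussian width $w$ diverges as
$N\to\infty$. We have $S_1/\xi^2\sim\ln\xi^{-2}$ as $\xi\to0$, and
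$S_1/\xi^2\le\ln(1+\xi^{-2})$. By dominated convergence, the interaction
energy of a stretched Gaussian or of a stretched profile (\ref{biw}) is
asymptotic to a common multiple of $N\ln w\int n'^2$. Use the profile
(\ref{biw}) with width $w/\ell$. It has $V=\ell^{-2}V_G$, $T=o(V_G)$ and
$I\sim c_3\ell^3I_G=\ell^{-2}I_G$. Hence $E_G/E\to\ell^2=C_1$.

\emph{Length of the cigar.} Let $J$ be the derivative of $I$ under
$n(z)\to\lambda n(\lambda z)$ at $\lambda=1$, and let $K=I-J/3$. Both the
exact and the Gaussian minimizer obey
\[
2V=2T+J,\qquad {\cal E}=\tfrac53V+\tfrac13T+K .
\]
View the state as a 3D density and put $u=k_z^2/k^2$. Then $J$ and $K$
arise from Eq.~(\ref{I3}) on replacing $u$ by $3u-2u^2$ and by $2u^2/3$,
respectively. The contact term counts as $u=1$. Both kernels are
nonnegative, so Lemma~\ref{lem}(c) applies to them.

Let $x$ be the ratio in Eq.~(\ref{size}). Gaussian quantities without an
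argument refer to the optimal width $w_G$. By Eq.~(\ref{IP}), $I_G$ is
convex in $1/w$, so $J_G(xw_G)\ge J_G/x$ for $x<1$. In that case
\[
2x^2V_G\ge\frac{2T_G}{x^2}+\frac{c_3J_G}x\ge\frac{2c_3V_G}x ,
\]
which gives $x\ge c_3^{1/3}>0.936$.

Now suppose $x\ge1.1$, and put $\epsilon=x^2-1$. Using $V_G=T_G+J_G/2$, we
find
\[
E-E_G>\tfrac56\epsilon J_G+c_3K_G(xw_G)-K_G .
\]
Stretching by $x$ divides the Fourier measure by $x$ and changes $u$ into
$u_x=u/[1+\epsilon(1-u)]$. We have $u_x^2\ge u^2[1-2\epsilon(1-u)]$ and
$3u-2u^2\ge u^2[1+2(1-u)]$. The kernel of the right side is therefore at
least
\[
u^2\Big[\frac{5\epsilon}6-\frac23\Big(1-\frac{c_3}x\Big)
+\epsilon(1-u)\Big(\frac53-\frac{4c_3}{3x}\Big)\Big].
\]
The last term is nonnegative. The first two have a positive sum at $x=1.1$
(since $0.175>0.170$), and this sum increases with $x$. Thus $E>E_G$, which
is a contradiction.

\section{Proof of Theorem \ref{th2}}

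The sign of $a-a_{dd}$ is now arbitrary, so we match $\int n^2$ and use the
length $v$ of Appendix A. By Eq.~(\ref{IP}), $I_G(w)=F(w)/w$, where
\[
F(w)=\frac g{\sqrt{8\pi}}\Big[a-a_{dd}+3a_{dd}\int_0^\infty
\frac{\chi(td_\rho^2/w^2)}{(1+t)^2}\,dt\Big]
\]
is nonincreasing. Equation (\ref{heat2}) gives $I\ge F(v/\sqrt\eta)/v$.

The sharp Gagliardo-Nirenberg inequality \cite{nagy},
$\|\phi\|_4^4\le3^{-1/2}\|\phi'\|_2\|\phi\|_2^3$, gives
$T\ge(3/\pi)T_G(v)$. Lemma~\ref{lem}(a) gives $V\ge c_1^2V_G(v)$.

Set $\bar w=\pi v/3$. Since $\eta\pi^2/9=8\pi^3/243>1$, we have
$v/\sqrt\eta<\bar w$, and so $F(v/\sqrt\eta)\ge F(\bar w)$. Adding the
three bounds,
\[
{\cal E}[n]\ge\frac\pi3\Big[T_G(\bar w)
+c_1^2\Big(\frac3\pi\Big)^3V_G(\bar w)+I_G(\bar w)\Big].
\]
As $c_1^2(3/\pi)^3=\gamma^2$, this proves Eq.~(\ref{alla}).

Let $\Omega=0$ and $g_0=g(a-a_{dd})<0$. Then $F(\infty)<0$, so $E_G<0$ and
Eq.~(\ref{sol}) follows. Dropping $I_{1G}\ge0$ gives
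$|E_G|\le g_0^2/(8\pi)$. The density
$(|g_0|/4)\,{\rm sech}^2(g_0z/2)$ has $T+I_0=-g_0^2/24$, and its $I_1$ is
$o(N^2)$ as $N\to0$. Hence $E/E_G\to\pi/3$ in this limit.

\section{Proof of Theorem \ref{th3}}

\subsection{Lower bounds}

We show that $\omega_B^2\ge(d+2)\Omega^2$ for $d=1,2$ whenever $B\ge0$ in
Eq.~(\ref{yuk}). Integrals are over $\mathbb R^d$ unless limits are shown,
and a prime means $\partial_r$.

\emph{Monotonicity.} The operator $Y=(m^2-\nabla^2)^{-1}$ has a positive,
radially decreasing kernel. Symmetric decreasing rearrangement \cite{LL}
therefore does not raise $T$ or $I$. It strictly lowers $V$ unless $n$ is
already radial and nonincreasing. So a ground state has $\phi'\le0$, and
consequently $(Yn)'\le0$.

Suppose $\phi'(r_0)=0$ for some $r_0>0$. Then $\phi'$ has a maximum there,
so $\phi''=0$ and $\phi'''\le0$. Differentiating the GP equation gives, at
$r_0$,
\[
\tfrac12\phi'''=\Big[\Omega^2r_0-B\int m^2(Yn)'\,d\nu\Big]\phi>0 ,
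\]
a contradiction. Thus $n'<0$ for all $r>0$.

\emph{Deformation.} Let $\delta n=2\phi\psi$ be radial, smooth, compactly
supported, constant near the origin, and of zero integral. Such $\psi$ are
dense in the form domain of Eq.~(\ref{wB}). Let $\beta(r)$ be the average
of $\delta n$ over the ball of radius $r$, and put $\alpha=\beta'/n'$. Then
$\beta$ has compact support, $\alpha\in C_c^\infty(0,\infty)$, and
\begin{equation}\label{dn}
\delta n=\beta+r\beta'/d=\nabla\cdot({\bf x}\beta)/d .
\end{equation}
For small $t$, let $q=1+t\alpha(r)$ and define a density $n^t$ by
\[
n^t\big(rq^{-1/d}\big)=n(r)+t\beta(r).
\]
Equivalently,
\begin{equation}\label{layers}
n^t({\bf x})=\int_0^\infty|n'(r)|\,q\,
{\bf 1}\{|{\bf x}|<rq^{-1/d}\}\,dr .
\end{equation}
Each horizontal layer of $n$ has its height multiplied by $q$ and its base
divided by $q$. This is the deformation of Ref.~\cite{DYY}. It preserves
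the norm, and $\partial_tn^t=\delta n$ at $t=0$. Dots will denote
$t$ derivatives at $t=0$. Since $n$ is stationary,
\begin{equation}\label{hess}
2\langle\psi,L_+\psi\rangle=\ddot T+\ddot V+\ddot I .
\end{equation}
Differentiating Eq.~(\ref{layers}) twice gives, for smooth radial $h$,
\begin{equation}\label{second}
\int h\,\ddot n=\frac1{d^2}\int r^2\alpha^2|n'|\,h' .
\end{equation}

\emph{Trap and inertia.} We have
$\langle\phi h,L_-\phi h\rangle=\frac12\int n|\nabla h|^2$. With
Eq.~(\ref{dn}) and an integration by parts, this gives
\begin{align*}
2\langle\psi,L_-^{-1}\psi\rangle
&=\sup_h\int\big(2h\,\delta n-n|\nabla h|^2\big)\\
&\le\frac1{d^2}\int\frac{r^2\beta^2}n .
\end{align*}
Since $\beta(r)=\int_r^\infty|n'|\alpha\,ds$, the Cauchy-Schwarz inequality
gives $\beta^2\le n\int_r^\infty|n'|\alpha^2ds$. Exchanging the
integrations and using Eq.~(\ref{second}) with $h=\Omega^2r^2/2$, we obtain
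\begin{equation}\label{inertia}
2\langle\psi,L_-^{-1}\psi\rangle
\le\frac{\int r^3\alpha^2|n'|}{d^2(d+2)}
=\frac{\ddot V}{(d+2)\Omega^2}.
\end{equation}
It remains to show that $\ddot T\ge0$ and $\ddot I\ge0$.

\emph{Kinetic energy.} A change of variables gives
\[
T[n^t]=\frac18\int
\frac{n'^2\,q^{2+2/d}}{(n+t\beta)(q-tr\alpha'/d)} .
\]
The integrand is a multiple of $X_1^s/(X_2X_3)$, where each $X_j$ is
positive and affine in $t$. The exponent $s=2+2/d$ is at least $3$ because
$d\le2$. Write this expression as $X_1^s/\Gamma^{s-1}$, where
$\Gamma=(X_2X_3)^{1/(s-1)}$ is concave. The function $X_1^s/\Gamma^{s-1}$
is jointly convex and decreases with $\Gamma$. The integrand is thus convex
in $t$, and $\ddot T\ge0$.

\emph{Interaction.} That $\ddot I\ge0$ is an instance of the convexity
found in Ref.~\cite{DYY}. We give a direct proof for the kernel
(\ref{yuk}). For radial $h$, the expression $\beta h+r(\beta h)'/d$ is a
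divergence, so
\begin{equation}\label{ibp}
\int\delta n\,(h+rh'/d)=\frac1{d^2}\int r^2\beta'h' .
\end{equation}
The contact term contributes $A\int(\delta n^2+n\ddot n)$ to $\ddot I$.
This vanishes by Eq.~(\ref{ibp}) with $h=\beta$ and Eq.~(\ref{second}) with
$h=n$. Hence the sign of $A$ plays no role.

For the nonlocal term, fix $m$ and put $p=-(Yn)'$, which is positive for
$r>0$. By Eq.~(\ref{second}), we must show that
\begin{equation}\label{need}
d^2\langle\delta n,Y\delta n\rangle\le\int r^2\alpha^2|n'|\,p .
\end{equation}
Introduce the partial-wave operators
\[
H_j=m^2-\partial_r^2-\frac{d-1}r\partial_r+\frac{j(j+d-2)}{r^2}.
\]
Differentiating the equation for $Yn$ gives $H_1p=|n'|$. Let $h$ be the
regular decaying solution of
\[
m^2h-h''-(d+1)h'/r=\beta ,
\]
and put $\zeta=rh'$, which is $O(r^2)$ at the origin. Direct
differentiation shows that $Y\delta n=h+rh'/d$ and $H_2\zeta=r\beta'$. By
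Eq.~(\ref{ibp}), the left side of Eq.~(\ref{need}) is
\[
Z=\int r\beta'\zeta=\langle\zeta,H_2\zeta\rangle .
\]
Since $H_2\ge H_1$, the ground-state representation with $p$ gives
\[
Z\ge\int\Big[\frac{|n'|}p\,\zeta^2+p^2\big((\zeta/p)'\big)^2\Big]
\ge\int\frac{|n'|}p\,\zeta^2 .
\]
Using $\beta'=\alpha n'$ and the Cauchy-Schwarz inequality, we get
$Z^2\le Z\int r^2\alpha^2|n'|p$. This proves Eq.~(\ref{need}), and
integration over $\nu$ gives $\ddot I\ge0$.

Equations (\ref{wB}), (\ref{hess}) and (\ref{inertia}) now yield
$\omega_B^2\ge(d+2)\Omega^2$.

\subsection{Upper bounds}

Take $\psi=r\phi'+d\phi/2=-\frac12L_-(r^2\phi)$ in Eq.~(\ref{wB}). Then
$2\langle\psi,L_-^{-1}\psi\rangle=\sigma^2$, where
$\sigma^2=\int r^2n=2V/\Omega^2$. Let $D=\lambda\partial_\lambda$ under the
dilation $n\to\lambda^dn(\lambda{\bf x})$, evaluated at $\lambda=1$.
Stationarity gives $2V=2T+DI$ and
$2\langle\psi,L_+\psi\rangle=4T+4V+D^2I$. Therefore
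\begin{align}
\omega_B^2&\le4\Omega^2+(D^2-2D)I/\sigma^2\label{u4}\\
&=5\Omega^2+[(D^2-3D)I-2T]/\sigma^2\label{u5}\\
&=3\Omega^2+[(D^2-D)I+2T]/\sigma^2 .\label{u3}
\end{align}
On the kernel $W$, $D$ acts as $d+k\partial_k$. For $u=k^2/(k^2+m^2)$ we
have $k\partial_ku=2u(1-u)$.

For $d=2$, the operator $D^2-2D$ annihilates constants and sends $u$ to
$8u(1-u)^2>0$. Since $W=g(a+2a_{dd})-3ga_{dd}\int u\,d\nu$,
Eq.~(\ref{u4}) proves (iii). It also gives equality in (ii) when
$a_{dd}=0$. If $a_{dd}\le0$ and $a\ge-2a_{dd}$, Eq.~(\ref{S2}) shows that
$W$ is concave in $k$, with $W(0)\ge0$. Then
\[
(D^2-3D)W=k^2\partial_k^2W+2(k\partial_kW-W)\le0 ,
\]
and Eq.~(\ref{u5}) completes the proof of (ii).

For $d=1$, the operator $D^2-3D$ sends $1$ to $-2$ and $u$ to
$-2u^2(5-4u)$. So Eq.~(\ref{u5}) gives $\omega_B^2<5\Omega^2$ for
$a\ge a_{dd}$.

Finally, let $d=1$ and $a>a_{dd}$. The operator $D^2-D$ annihilates
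constants and sends $u$ to $2u(1-u)(3-4u)\le6u$. Put
$E_{\rm TF}=\inf(V+I_0)$, so that $T+I_1\le E-E_{\rm TF}$. Since $DI\ge I$,
the relation $2V=2T+DI$ gives $3V\ge E$. Equation (\ref{u3}) then implies
\[
\omega_B^2\le\Omega^2\big[3+9(1-E_{\rm TF}/E)\big].
\]
The trial states of Appendix B show that $E/E_{\rm TF}\to1$ as
$N\to\infty$. Hence $\omega_B^2\to3\Omega^2$, which completes the proof of
(i).

\end{document}
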